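# End states and exact phase diagram of a symmetry-protected topological phase at arbitrary lattice depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry-protected topological (SPT) phases of ultracold atoms are usually derived in tight-binding models, although the experiments often use shallow lattices. An example is the one-dimensional phase observed by Song *et al.*, whose midgap end states were attributed to a magnetic mirror symmetry together with a nonlocal chiral symmetry. The continuum Hamiltonian has only the first. Here we prove that it suffices for in-gap end states. For any periodic two-component Schrödinger Hamiltonian with a magnetic mirror, we give a necessary and sufficient bulk condition for a hard-wall end state, valid in every gap. We then determine the phase of the lowest Raman-lattice band at all depths, couplings and detunings: it is topological exactly when two energy intervals overlap. Spin polarization at symmetric momenta provably misses part of this phase at the nominal experimental parameters, whereas the zero-momentum populations detect it exactly.

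## Introduction

The link between the symmetry of Bloch waves and states bound to the end of a crystal goes back to Shockley and Zak [1,2]. Optical Raman lattices make such physics accessible with cold atoms [3,4]. Song *et al.* [5] realized an SPT band with ytterbium fermions in a spin-dependent Raman lattice, and read its $\mathbb Z_2$ invariant from the spin polarization at two momenta [6]. In a nearest-neighbour $s$-band model, they showed that a magnetic mirror makes the two end states degenerate and that a nonlocal chiral symmetry then pins them to midgap. The same protection has recently been invoked for a driven lattice [7].

The experiment of Ref. [5] had one lattice depth of only 1.1 recoil energies and a larger Raman amplitude. Higher bands are known from numerical studies to shift phase boundaries in related systems [8]. Moreover, a spectrum bounded only from below admits no chiral symmetry. This matters: Shapiro and Weinstein showed that the chiral invariant of the Su–Schrieffer–Heeger chain does not survive in its continuum parent [9]. A recent continuum Dirac model shows strong sensitivity to the termination [10].

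Existing results cover other settings. Zak phases determine modes at interfaces between two scalar inversion-symmetric media [11], and they determine boundary charge [12]. End states can be counted by winding numbers built from boundary Green's functions [13] or, for nearest-neighbour two-band chains, from the complex band structure [14].

Here we show that, for two spin components in the continuum, the Zak phase and the filling decide whether a hard wall at the mirror plane binds a state. There is one band-edge exception, which we characterize exactly. We then solve the phase problem for the lowest band of the full Hamiltonian of Ref. [5]. All proofs are in the Supplementary Materials.

## Symmetry-protected end states

We use recoil units, so that the lattice constant is $\pi$, and put the origin at a node of the Raman potential. The Hamiltonian of Ref. [5] is

$$
H=-\partial_x^2+W(x),\qquad
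W=\begin{pmatrix}V_\uparrow\sin^2x+\delta/2&-M_0\sin x\\-M_0\sin x&V_\downarrow\sin^2x-\delta/2\end{pmatrix}.\tag{1}
$$

Here $V_\sigma$ are the depths, $M_0>0$ is the Raman amplitude and $\delta$ is the detuning. In this section we allow any bounded, piecewise continuous Hermitian $2\times2$ potential with

$$
W(x+\pi)=\sigma_zW(x)\sigma_z,\qquad W(-x)=\sigma_zW(x)^*\sigma_z.\tag{2}
$$

This includes the $m_y$ and $m_z$ perturbations of Ref. [5] at any strength.

Bloch states obey $\psi(x+\pi)=e^{iq}\sigma_z\psi(x)$. The magnetic mirror $(\Theta\psi)(x)=\sigma_z\psi(-x)^*$ commutes with $H$, preserves $q$ and squares to one. If $n$ bands lie below a gap, their $\Theta$-invariant states form an $n$-dimensional real space at each $q$. We set $\nu=1$ if its orientation reverses around the Brillouin zone, and $\nu=0$ otherwise. Equivalently, $\pi\nu$ is the total Zak phase about $x=0$.

An *end state* is a normalizable eigenstate on $x>0$ with $\psi(0)=0$. The mirror maps it to a degenerate state on $x<0$.

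**Theorem 1.** *Assume (2), and consider any spectral gap with $n\ge1$ bands below it. The gap contains at most one end state. It contains one if and only if*

1. *$\nu+n$ is even, and*
2. *no Bloch state at either edge of the gap has both components zero at $x=0$.*

The mechanism is as follows. Eliminating the wavefunction between lattice sites gives an exact two-band matrix $K(q,E)$. The mirror confines it to a three-dimensional real space, in which it traces an ellipse as $q$ varies. The position of this ellipse forces the local Green's matrix $g(E)$ to be definite or zero precisely when $\nu+n$ is even. Under condition 2, $g$ must then pass from negative to positive across the gap. Its zero is the end state.

The elimination has a long history for scalar problems [15]. Ellipse geometry was used for tight-binding edge states by Mong and Shivamoggi [16], and Green's function zeros were used as signatures of topology by Slager *et al.* [17].

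Two components are essential. With one, a wall at the mirror plane binds nothing in a gap, because the odd extension of an end state would be a bulk eigenstate. With three, a decoupled deep lattice with one filled site-centred band changes $n$ without changing $\nu$ or the end states.

## Phase diagram at arbitrary depth

We return to Eq. (1). On the half cell $[0,\pi/2]$, impose at $x=0$ a Neumann condition on spin $\sigma$ and a Dirichlet condition on the other spin. Let $a_\sigma$ be the ground-state energy with $\psi'(\pi/2)=0$, and $b_\sigma$ the one with $\psi(\pi/2)=0$. Then $a_\sigma<b_\sigma$. The intervals

$$I_\sigma=(a_\sigma,b_\sigma)$$

play the role of the two bare $s$ bands, but include the Raman coupling to all orders.

**Theorem 2.** *For all real $V_\uparrow,V_\downarrow,\delta$ and all $M_0>0$, one of the following holds.*

1. *The intervals overlap. A global gap separates the lowest band from all others, and $\nu=1$. This gap contains exactly one end state, and its energy lies in $I_\uparrow\cap I_\downarrow$.*
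2. *The intervals are a positive distance apart. The gap above the lowest band is exactly the interval between them. It contains no end state, and $\nu=0$.*
3. *The intervals touch. The two lowest bands meet at $\Gamma$ ($q=0$) or $M$ ($q=\pi$).*

Thus the lowest band never overlaps the second in energy, apart from these touchings, and the band-edge exception of Theorem 1 never occurs in its topological phase.

**An exact two-band model.** At the relevant energies the reduced matrix is

$$
K(q,E)=\begin{pmatrix}\epsilon_\uparrow-2t_\uparrow\cos q&2it_{\rm so}\sin q\\-2it_{\rm so}\sin q&\epsilon_\downarrow+2t_\downarrow\cos q\end{pmatrix}.\tag{3}
$$

This has the form of the $s$-band model, with energy-dependent coefficients and $t_\uparrow,t_\downarrow,t_{\rm so}>0$. The end state lies where

$$\epsilon_\uparrow/t_\uparrow+\epsilon_\downarrow/t_\downarrow=0.\tag{4}$$

At this one energy, rescaling a spin component makes $K$ anticommute with $\sigma_x$. A generalized chiral symmetry of the kind studied in Ref. [18] therefore appears without tuning.

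**Strong and weak fields.** For every $M_0>0$ there is a topological detuning between $0$ and $V_\downarrow-V_\uparrow$, inclusive. No Raman strength eliminates the phase.

In the opposite limit, let $V_\sigma>0$ and $M_0^2$ tend to zero with fixed ratios. The topological window becomes

$$
-1-\frac{M_0^2}{V_\uparrow}<\delta<1+\frac{M_0^2}{V_\downarrow}.\tag{5}
$$

The phase boundaries of the $s$-band model, by contrast, do not depend on $M_0$.

## Detection and quench dynamics

The test used in Ref. [5] assigns $\nu=1$ when the spin polarizations $P(\Gamma)$ and $P(M)$ have opposite signs. In the limit (5), the signs agree for $|\delta|>1$. The test can therefore miss nearly all of the phase.

An exact test uses the same spin-resolved time-of-flight images, without folding them into the Brillouin zone. Let $w_\sigma$ be the occupation of the zero-momentum plane wave of spin $\sigma$ when the lowest band is filled.

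**Theorem 3.** *Consider Hamiltonians (1) away from case 3 of Theorem 2.*

*(a) If $\nu=1$, both $w_\uparrow$ and $w_\downarrow$ are positive. If $\nu=0$, exactly one vanishes.*

*(b) After a sudden quench between any two such Hamiltonians, the probability of remaining in the lowest band can vanish only at $\Gamma$ or $M$. It has exactly one zero if and only if the two invariants differ.*

That a change of topology forces zeros of such overlaps is known [19]. Part (b) also excludes accidental zeros.

Part (a) gives a sufficient test at finite temperature. If all higher-band states at $\Gamma$ and $M$ have occupation at most $f$, then measured zero-momentum occupations above $f$ for both spins certify $\nu=1$.

## Application to the ytterbium experiment

The nominal parameters of Ref. [5] are $V_\uparrow=1.1$, $V_\downarrow=4.2$ and $M_0=1.88$. For these values, bounds that include all higher bands prove the following.

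- At $\delta=-2.1$, the lowest band is trivial.
- For all $-1.5\le\delta\le0.8$, it is globally gapped and topological, with one end state.
- For all $-1.5\le\delta\le-0.8$, both $P(\Gamma)$ and $P(M)$ are positive, so the polarization test gives the wrong answer even at zero temperature.

The two settings of the measured quenches, $\delta=-2.1$ and $0.8$, thus lie in different phases, as reported. The value $\delta=-1.5$, used as the trivial setting in the accompanying simulations, is topological for Eq. (1). These statements concern the two-level Hamiltonian at nominal parameters. Calibration errors and the third hyperfine level modelled in Ref. [5] can move the boundary.

## Discussion and Conclusion

The end states of this SPT phase need neither a deep lattice nor a chiral symmetry. The magnetic mirror and the two-component structure enforce them, and four half-cell energies determine the phase of the lowest band throughout parameter space.

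Our results concern noninteracting atoms without a harmonic trap. The end-state count refers to a hard wall at the mirror plane. Its energy is not pinned to midgap, and a different termination can remove it. As an isolated eigenvalue, however, it survives any sufficiently small bounded perturbation. The bulk criterion extends to ladders of more hyperfine levels, where we obtain a direct gap but do not claim a global one. Interactions at shallow depth remain open.

# Supplementary Materials

## 1. Exact reduction to two bands

Sections 1 and 2 assume only (2). Write

$$Q_E[\psi]=\int\big(|\psi'|^2+\psi^\dagger(W-E)\psi\big)\,dx,$$

integrated over the cell $(0,\pi)$ unless stated otherwise. Call $E$ *regular* if it is not a Dirichlet eigenvalue of the cell.

For regular $E$ and $u\in\mathbb C^2$, there is a unique continuous Bloch function $\psi_u$ that solves $H\psi=E\psi$ between sites and has $\psi_u(0)=u$. Define

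$$Ku=\psi_u'(0^-)-\psi_u'(0^+).$$

Integration by parts gives $u^\dagger Ku=Q_E[\psi_u]$, so $K$ is Hermitian. It is singular exactly when $E$ is a Bloch energy at $q$. On the cell, $\psi_u$ depends linearly on its boundary values $u$ and $e^{iq}\sigma_zu$. Hence

$$K=K_0+K_1\cos q+K_2\sin q.\tag{S1}$$

Since $\Theta\psi_u=\psi_{\sigma_zu^*}$, we have $K=\sigma_zK^*\sigma_z$. Thus $K$ lies in the real space $\mathcal S$ of matrices $k_0+k_y\sigma_y+k_z\sigma_z$. With $z=k_z+ik_y$, its determinant is $k_0^2-|z|^2$.

Let $E$ be a regular energy in a gap. Let $n_D$ count the Dirichlet cell eigenvalues below $E$, and let $r$ count the negative eigenvalues of $K$. If $r=1$, let $\omega$ be the winding number of $z(q)$ about zero, modulo 2. Otherwise set $\omega=0$.

**Lemma 1.** *$n=n_D+r$ and $\nu\equiv n_D+\omega\pmod 2$.*

*Proof.* Every Bloch function of finite energy is uniquely the sum of some $\psi_u$ and a function vanishing at all sites. These two subspaces are $Q_E$-orthogonal. Counting negative directions gives $n=n_D+r$.

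Consider the span of the $n_D$ Dirichlet modes and of the $\psi_u$ with $u$ in the negative eigenspace of $K$. On it $Q_E$ is negative definite, so the projection onto the occupied bands is injective there, and hence an isomorphism. It is continuous in $q$ and commutes with $\Theta$. We may therefore compute $\nu$ on this span.

Because $W(\pi-x)=W(x)^*$, the Dirichlet modes can be chosen with $\phi(\pi-x)^*=\phi(x)$. Then $e^{iq/2}$ times the Bloch extension of $\phi$ is $\Theta$-invariant. It changes sign around the zone, so each mode contributes 1 to $\nu$.

For $r=0$ or $2$, the negative eigenspace of $K$ is constant. For $r=1$, its real line, in the plane $u=\sigma_zu^*$, turns through half the angle swept by $z$. In each case it contributes $\omega$. ∎

## 2. End states

For $E$ in the gap, let $\chi_v$ be the square-integrable solution on the line of $(H-E)\chi_v=v\,\delta_0$, where $\delta_0$ is the point source at the origin. Define $g(E)v=\chi_v(0)$. The matrix $g$ is Hermitian and analytic throughout the gap. It is strictly increasing, because the resolvent identity gives

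$$v^\dagger g'(E)v=\|\chi_v\|^2.\tag{S2}$$

At regular $E$, averaging $\psi_{K^{-1}v}$ over $q$ produces $\chi_v$. Therefore

$$g=\int_0^{2\pi}K^{-1}\,\frac{dq}{2\pi}.\tag{S3}$$

**Lemma 2.** *At regular energies in the gap, $g$ is definite or zero if $\nu+n$ is even, and $\det g<0$ if $\nu+n$ is odd.*

*Proof.* By Lemma 1, $\nu+n\equiv r+\omega$. If $K$ is definite, this is even and $g$ is definite by (S3).

Otherwise $r=1$ and $\det K<0$ for all $q$. By (S1), $K$ traces a possibly degenerate ellipse in $\mathcal S$. Let $\mathcal D$ be its convex hull. We have $K^{-1}=-\operatorname{adj}K/|\det K|$, and the adjugate is linear on $2\times2$ matrices. So $g$ is a negative multiple of $\operatorname{adj}\bar K$ for some $\bar K\in\mathcal D$.

If the determinant is negative on all of $\mathcal D$, then $\det g<0$. Also $z\ne0$ on $\mathcal D$, so $\omega=0$ and $\nu+n$ is odd.

In the remaining case, some $Y\in\mathcal D$ is semidefinite. The ellipse is then nondegenerate, with $Y$ inside it. No nonzero semidefinite $X$ can be parallel to its plane. Otherwise one of the rays $Y\pm tX$, $t\geq0$, would stay semidefinite and meet the ellipse.

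It follows that the normal $\rho\in\mathcal S$ to the plane, for the pairing $\operatorname{tr}(\rho X)$, is definite. If it were not, some nonzero $u=\sigma_zu^*$ would satisfy $u^\dagger\rho u=0$, and $X=uu^\dagger$ would be parallel to the plane.

Choose $\rho>0$ and replace $K$ by $\rho^{1/2}K\rho^{1/2}$. This preserves $\mathcal S$ and changes $g$ by a congruence. It also preserves $\omega$, since $\rho$ is connected to the identity through positive matrices in $\mathcal S$.

Now $k_0=h$ is constant and $|z(q)|>|h|$. The disc $|z|\le|h|$ contains the image of $Y$ and avoids the ellipse, so it lies inside the ellipse. Hence $z$ winds once, and $\nu+n$ is even.

If $h=0$, then $g$ vanishes provided $\int dq/z=0$. Reverse $q$ if necessary so that the winding is $-1$, and put $\zeta=e^{iq}$. The polynomial $\zeta z(\zeta)$ then has no zero in the closed unit disc, so

$$\int_0^{2\pi}\frac{dq}{z}=\oint\frac{d\zeta}{i\zeta z(\zeta)}=0.\tag{S4}$$

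If $h\ne0$, move $k_0$ from $0$ to $h$ at fixed $z(q)$. The matrix stays invertible and $\partial K^{-1}/\partial k_0=-K^{-2}<0$. Hence $g$ is definite. ∎

**Lemma 3.** *At each energy in the gap, either $g$ is invertible and there is no end state, or $g=0$ and there is exactly one.*

*Proof.* The map $v\mapsto\chi_v$ identifies $\ker g$ with the square-integrable solutions on $\mathbb R\setminus\{0\}$ that vanish at $0$. Its inverse is $\chi\mapsto\chi'(0^-)-\chi'(0^+)$. These solutions form the direct sum of the right and left end states, which $\Theta$ exchanges. So $\dim\ker g$ is twice the number of end states, and it is at most 2. ∎

By (S2), $g$ vanishes at most once. The gap thus contains at most one end state.

**Lemma 4.** *Let $\phi$ be a Bloch state at an edge $e$ of the gap. As $E\to e$ within the gap, $g$ is unbounded if $\phi(0)\ne0$, and $g^{-1}$ is unbounded if $\phi(0)=0$.*

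*Proof.* Put $\varepsilon=|E-e|$ and $\phi_\varepsilon(x)=\eta(\varepsilon x)\phi(x)$, where $\eta$ is smooth, compactly supported and equal to 1 near zero. Since $\phi$ and $\phi'$ are bounded, $\|(H-E)\phi_\varepsilon\|\le C\varepsilon^{1/2}$.

If $v=\phi(0)\ne0$, then $\langle(H-E)\phi_\varepsilon,\chi_v\rangle=|v|^2$. The Cauchy–Schwarz inequality and (S2) give $v^\dagger g'v\ge c/\varepsilon$ with $c>0$.

If $\phi(0)=0$, put $v=\phi'(0)\ne0$ and $\chi=\chi_{g^{-1}v}$, so that $\chi(0)=v$. Integration by parts gives

$$\int_0^\infty[(H-E)\phi_\varepsilon]^\dagger\chi\,dx=|v|^2.$$

Therefore $-(v^\dagger g^{-1}v)'=\|\chi\|^2\ge c/\varepsilon$. In both cases, integrating in $E$ gives the divergence. ∎

**Proof of Theorem 1.** Suppose there is an end state at $E_*$. Then $g$ is negative definite below $E_*$ and positive definite above it, so $\nu+n$ is even by Lemma 2. Monotonicity bounds $g^{-1}$ near both edges, and Lemma 4 gives condition 2.

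Conversely, suppose $\nu+n$ is even and there is no end state. By Lemmas 2 and 3, $g$ is definite with one sign throughout the gap. Being increasing, it is bounded near the upper edge if negative, and near the lower edge if positive. By Lemma 4, the Bloch states at that edge vanish at $0$, so condition 2 fails. ∎

## 3. The lowest gap of the Raman lattice

**Positivity.** On $(0,\pi/2)$ the off-diagonal entry of (1) is strictly negative. Replacing both components by their absolute values cannot raise the energy, so the minimizers below can be taken nonnegative.

Each component $f$ of a nonnegative solution obeys $f''\le Cf$. If $f=f'=0$ anywhere on $[0,\pi/2]$, Gronwall's inequality gives $f\equiv0$. The coupling then makes the other component vanish too. Thus:

**(P)** *In a nonzero nonnegative solution, each component is positive on $(0,\pi/2)$ and has a nonzero value or derivative at each endpoint.*

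Applied to absolute values, (P) shows that no component of a real ground state has an interior zero. The half-cell ground states are therefore nondegenerate, since two independent ones could be combined to produce such a zero.

**The coefficients.** Let $\Omega$ be the lowest Dirichlet eigenvalue of the cell. Since $W(\pi-x)=W(x)$, it is the half-cell ground energy with $\psi(0)=0$ and $\psi'(\pi/2)=0$.

For $E<\Omega$, minimize the half-cell form $Q_E$ subject to $\psi(0)=u$. Write the minimum as $u^\dagger Nu$ when $\psi(\pi/2)$ is free, and as $u^\dagger Du$ when $\psi(\pi/2)=0$. The minimizers are unique, and their values of $-\psi'(0)$ are $Nu$ and $Du$. Both matrices are real, symmetric, continuous and strictly decreasing in $E$. By the variational principle,

$$
\operatorname{sgn}N_{\sigma\sigma}=\operatorname{sgn}(a_\sigma-E),\qquad
\operatorname{sgn}D_{\sigma\sigma}=\operatorname{sgn}(b_\sigma-E).\tag{S5}
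$$

Every entry of $D-N$ is positive. To see this, take the free minimizer $\psi$ with $\psi(0)=e_\sigma$ and the clamped minimizer $\phi$ with $\phi(0)=e_{\sigma'}$, where $e_\sigma$ are the unit spinors. Their Wronskian is constant, so (P) gives

$$(D-N)_{\sigma\sigma'}=-\psi(\pi/2)\cdot\phi'(\pi/2)>0.$$

Next, $N_{\sigma\sigma}\to-\infty$ as $E\uparrow\Omega$. Let $\phi$ now be the normalized positive ground state at $\Omega$, and fix a real $\chi$ with $\chi(0)=e_\sigma$. Minimizing over $\chi+t\phi$ gives

$$N_{\sigma\sigma}\le Q_E[\chi]-\frac{\big[(\Omega-E)\langle\chi,\phi\rangle-\phi_\sigma'(0)\big]^2}{\Omega-E},$$

and $\phi'_\sigma(0)>0$ by (P). It follows that $a_\sigma<\Omega$. Since $D_{\sigma\sigma}>N_{\sigma\sigma}$, also $a_\sigma<b_\sigma$.

The parts of $\psi_u$ even and odd about $\pi/2$ have boundary values $u_\pm=(u\pm e^{iq}\sigma_zu)/2$. Hence

$$u^\dagger Ku=2u_+^\dagger Nu_++2u_-^\dagger Du_-.$$

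This is Eq. (3), with

$$\epsilon_\sigma=(D+N)_{\sigma\sigma},\qquad 2t_\sigma=(D-N)_{\sigma\sigma},\qquad 2t_{\rm so}=(D-N)_{\uparrow\downarrow}.$$

Writing $c=\cos(q/2)$ and $s=\sin(q/2)$, the diagonal entries are

$$
K_{\uparrow\uparrow}=2(c^2N_{\uparrow\uparrow}+s^2D_{\uparrow\uparrow}),\qquad
K_{\downarrow\downarrow}=2(c^2D_{\downarrow\downarrow}+s^2N_{\downarrow\downarrow}).\tag{S6}
$$

At $\Gamma$ and $M$, Bloch states can be chosen even or odd about $\pi/2$. The Bloch condition then gives the mixed boundary conditions at $0$. The lowest levels of each parity are:

| | even | odd |
|---|---|---|
| $\Gamma$ | $a_\uparrow$ | $b_\downarrow$ |
| $M$ | $a_\downarrow$ | $b_\uparrow$ |

**Proof of Theorem 2.** *Overlapping intervals.* On the nonempty interval

$$\max(a_\uparrow,a_\downarrow)<E<\min(b_\uparrow,b_\downarrow,\Omega),$$

we have $N_{\sigma\sigma}<0<D_{\sigma\sigma}$. The ratio $N_{\uparrow\uparrow}N_{\downarrow\downarrow}/(D_{\uparrow\uparrow}D_{\downarrow\downarrow})$ increases strictly from $0$ to $\infty$ there. It equals 1 at a unique energy $E_*$, and this condition is Eq. (4). At $E_*$ put

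$$\lambda=-N_{\uparrow\uparrow}/D_{\downarrow\downarrow}=-D_{\uparrow\uparrow}/N_{\downarrow\downarrow}>0.$$

By (S6), $K_{\uparrow\uparrow}=-\lambda K_{\downarrow\downarrow}$ for all $q$. Congruence by $\operatorname{diag}(1,\sqrt\lambda)$ therefore makes $K$ traceless, with

$$z=K_{\uparrow\uparrow}-2i\sqrt\lambda\,t_{\rm so}\sin q.$$

The real part is negative at $q=0$ and positive at $q=\pi$. So $z$ never vanishes and winds once, and $E_*$ lies in a global gap. Since $n_D=0$, Lemma 1 gives $n=1$ and $\nu=1$. Equation (S4) gives $g(E_*)=0$, so Lemma 3 gives the end state. It is unique by Theorem 1.

*Separated intervals.* Suppose $b_\uparrow<a_\downarrow$; the other case is symmetric. For $b_\uparrow<E<a_\downarrow$, Eqs. (S5) and (S6) give $K_{\uparrow\uparrow}<0<K_{\downarrow\downarrow}$ at all $q$. Hence $\det K<0$ and $k_z<0$. This interval lies in a gap with $n=1$ and $\nu=0$. Its endpoints are Bloch energies at $M$, so it is the whole gap. Theorem 1 excludes an end state.

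*Touching intervals.* The table shows that the lowest level at $\Gamma$ or $M$ is degenerate. ∎

**Persistence of the phase.** Suppose $\delta\le\min(0,V_\downarrow-V_\uparrow)$, so that $W_{\uparrow\uparrow}\le W_{\downarrow\downarrow}$ everywhere. Replace a nonnegative spinor $(f_1,f_2)$ by $(\max(f_1,f_2),\min(f_1,f_2))$. This preserves the norm and the kinetic and Raman energies, and it does not raise the remaining energy.

Applied to the $a_\downarrow$ ground state, the replacement gives a trial state for $a_\uparrow$. Hence $a_\uparrow\le a_\downarrow$. The opposite inequality holds for $\delta\ge\max(0,V_\downarrow-V_\uparrow)$. By continuity, $a_\uparrow=a_\downarrow$ at some intermediate detuning, where the intervals overlap.

Applied instead to the nondegenerate $a_\uparrow$ ground state, the replacement shows that $f_1\ge f_2$. Since $f_1(0)>0=f_2(0)$, this state has positive polarization whenever $\delta\le\min(0,V_\downarrow-V_\uparrow)$.

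## 4. Momentum distribution and quenches

**Proof of Theorem 3(a).** By the Bloch condition, zero momentum occurs for spin $\uparrow$ only at $\Gamma$, and for spin $\downarrow$ only at $M$. For the normalized lowest state at the relevant point,

$$w_\sigma=\frac1\pi\Big|\int_0^\pi\psi_\sigma\,dx\Big|^2.$$

This vanishes if the state is odd about $\pi/2$, and is positive by (P) if it is even. Thus $w_\uparrow>0$ exactly when $a_\uparrow<b_\downarrow$, and $w_\downarrow>0$ exactly when $a_\downarrow<b_\uparrow$. Both inequalities hold for overlapping intervals, and exactly one holds for separated intervals. ∎

The weights of a plane wave in all bands sum to one. Higher bands with occupations at most $f$ therefore contribute at most $f$, which gives the finite-temperature test.

**Proof of Theorem 3(b).** Write a $\Theta$-invariant Bloch function as $\psi=\alpha+i\beta$, with $\alpha$ and $\beta$ real. It is determined by its values on $[0,\pi/2]$, subject only to

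$$\alpha_\downarrow(0)=\beta_\uparrow(0)=0,\qquad \sin(q/2)\,\alpha(\pi/2)=\cos(q/2)\,\beta(\pi/2).$$

Its energy is twice the sum of the half-cell energies of $\alpha$ and $\beta$. For $0\le q\le\pi$, taking absolute values of all four components preserves the constraints. So the lowest state can be chosen with $\alpha,\beta\ge0$.

For $0<q<\pi$, neither $\alpha$ nor $\beta$ vanishes identically, because a real function cannot have a nonreal Bloch multiplier. Both solve the real differential equation, so both are positive by (P). The overlap of the initial and final lowest states is then

$$2\int_0^{\pi/2}(\alpha_i\cdot\alpha_f+\beta_i\cdot\beta_f)\,dx>0.$$

Complex conjugation covers negative $q$. At $\Gamma$ and $M$, positivity shows that the overlap vanishes exactly when the two parities differ. By Theorem 2, $\nu=1$ when the lowest states at both points are even, and $\nu=0$ when exactly one is. So exactly one parity changes if and only if $\nu$ changes. ∎

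**More hyperfine levels.** Consider a ladder with potentials $V_j\sin^2x+\delta_j$ and couplings $-M_j\sin x$, $M_j>0$, between neighbouring levels. Replace $\sigma_z$ by $\operatorname{diag}(1,-1,1,\dots)$, and let $\uparrow,\downarrow$ label its two eigenspaces.

Property (P) still holds, because a vanishing component forces its neighbours to vanish. The argument above then shows that, for $0<q<\pi$, no component of $\alpha$ or $\beta$ in a lowest state has an interior zero. That state is therefore nondegenerate, and the direct gap closes only when the intervals touch.

Otherwise the nonnegative choice $\psi_q$ is continuous on $[0,\pi]$. Write $\psi_0^*=s_0\psi_0$ and $\psi_\pi^*=s_\pi\psi_\pi$. The sign is $+1$ for the $a_\uparrow,b_\uparrow$ states and $-1$ for the $a_\downarrow,b_\downarrow$ states. Continuing by $\psi_{-q}=s_0\psi_q^*$ gives $(-1)^\nu=s_0s_\pi$. Hence $\nu=1$ exactly when the intervals overlap.

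## 5. Bounds on the phase boundaries

Put $y=\pi/2-x$. The $a_\sigma$ problem has the basis $\cos jy$, $j\ge0$, with spin $\sigma$ on even $j$ and the other spin on odd $j$. The $b_\sigma$ problem has the basis $\sin jy$, $j\ge1$, with spin $\sigma$ on odd $j$.

Let $V_{(j)}$ be the depth for the spin of mode $j$. In the normalized basis,

$$H_{jj}=j^2+\tfrac12V_{(j)}\pm\tfrac12\delta,\qquad H_{j,j+1}=-\tfrac12M_0,\qquad H_{j,j+2}=\tfrac14V_{(j)},$$

with the upper sign for spin $\uparrow$. There are two modifications. The entry $H_{11}$ gains $+V_{(1)}/4$ for cosines and $-V_{(1)}/4$ for sines. Couplings to $j=0$ are multiplied by $\sqrt2$.

**Weak fields.** Fix $\delta$ and let $V_\sigma$ and $M_0^2$ be proportional to $\varepsilon\to0$. For $|\delta|<1$ the intervals overlap already at $\varepsilon=0$.

For $\delta<-1$, the inequality $a_\uparrow<b_\downarrow$ holds at $\varepsilon=0$. Both $a_\downarrow$ and $b_\uparrow$ start from the spin-up mode $j=1$, which is nondegenerate in each problem. Their second-order shifts from $j=2$ are equal, so

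$$a_\downarrow-b_\uparrow=\frac{V_\uparrow}{2}-\frac{M_0^2}{2(|\delta|-1)}+o(\varepsilon).$$

Both polarizations tend to $+1$ in this range. At $\delta=-1$, the level $a_\downarrow$ drops at first order in $M_0$, so the intervals overlap.

Exchanging the spins covers $\delta\ge1$. Thus, for small enough $\varepsilon$, every fixed $\delta$ inside (5) is topological and every fixed $\delta$ outside its closure is trivial.

**Lower bounds at the experimental parameters.** Take $|\delta|\le2.1$ and $E\le1.2$. On the modes $j\ge4$,

$$H-E\ge16-|\delta|/2-M_0-E>11.$$

Among the modes $j\le3$, only $j=2,3$ couple to these. The squared norm of that coupling is at most $0.275^2+0.94^2+1.05^2<2.2$. By the Schur complement, $H-E$ is positive if its $j\le3$ block remains positive after $0.2$ is subtracted from the diagonal entries $j=2,3$.

The table lists that reduced diagonal and the pivots of Gaussian elimination in increasing $j$. The pivots are rational numbers, shown rounded.

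| level | $\delta$ | $E$ | reduced diagonal | pivots |
|---|---|---|---|---|
| $a_\downarrow$ | −2.1 | 0.13 | 3.02, 0.645, 6.82, 8.17 | 3.02, 0.060, 4.72, 6.88 |
| $a_\downarrow$ | 0 | 0.56 | 1.54, 1.265, 5.34, 8.79 | 1.54, 0.117, 2.91, 7.11 |
| $b_\uparrow$ | −1.5 | 0.37 | 0.155, 6.28, 8.23 | 0.155, 0.579, 6.83 |
| $b_\uparrow$ | 0.8 | 1.2 | 0.475, 4.3, 8.55 | 0.475, 2.44, 8.33 |
| $b_\downarrow$ | 0.8 | 1.2 | 0.45, 3.55, 9.3 | 0.45, 1.59, 5.86 |

All pivots are positive, so each level exceeds the listed $E$.

**The trivial point.** At $\delta=-2.1$, the $j=1,2$ block of $H-0.13$ for $b_\uparrow$ has determinant $0.095\times7.02-0.94^2<0$. Hence $b_\uparrow<0.13<a_\downarrow$, and $\nu=0$.

**The topological range.** The trial spinor $(\cos y,\,0.38)$ gives

$$a_\downarrow(\delta)\le\ell(\delta)=\frac{0.50134+0.1778\,\delta}{0.6444}.$$

We have $\ell(-1.5)<0.37$ and $\ell(0.8)<1.2$. Each ground-state energy is concave in $\delta$, being an infimum of linear functions. So $b_\uparrow>\ell\ge a_\downarrow$ throughout $[-1.5,0.8]$.

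The trial spinor $(1,0)$ gives $a_\uparrow\le0.55+\delta/2$. Since $|\partial_\delta b_\downarrow|\le\frac12$, the last row of the table gives $b_\downarrow>0.8+\delta/2$ for $\delta\le0.8$. The intervals therefore overlap on all of $[-1.5,0.8]$.

**Failure of the polarization test.** For $-1.5\le\delta\le-0.8$, the lowest states at $\Gamma$ and $M$ are the $a_\uparrow$ and $a_\downarrow$ ground states. Section 3 gives $P(\Gamma)>0$. Moreover,

$$a_\downarrow(\delta)\le\ell(-0.8)<0.56<a_\downarrow(0).$$

The Hellmann–Feynman formula and concavity give

$$P(M)=2\,\partial_\delta a_\downarrow(\delta)\ge\frac{2\,[a_\downarrow(0)-a_\downarrow(\delta)]}{-\delta}>0.$$

Both polarizations are thus positive on this range, although $\nu=1$. ∎
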